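\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\d{{\textnormal d}}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Subordinators with explicit transition semigroup\\ from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a driftless subordinator with Laplace exponent $\Phi_X$. Burridge, Kuznetsov,
Kwa\'snicki and Kyprianou showed that inverting $z-\Phi_X(z)$ produces a second subordinator,
whose transition density and L\'evy measure are explicit in terms of the density of $X$. Their
proof rests on first passage theory, Kendall's identity and a small-time limit. We give a short,
self-contained proof that uses none of these. A single geometric series gives the potential
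density of $X_s-s$. Its value at zero yields the L\'evy measure, and its values on the negative
half-line yield the semigroup. No regularity of the densities is assumed.
\end{abstract}

\section{Introduction}\label{sec_introduction}

It is rare for the Laplace exponent, the L\'evy measure and the transition density of a
subordinator all to be available in closed form. Such processes are sought after as random clocks
in models of asset prices \cite{Cont} and as a source of random partitions \cite{Pitman}. The main
theorem of Burridge, Kuznetsov, Kwa\'snicki and Kyprianou \cite{BKKK} builds a new subordinator of
this kind from a known one.

The proof in \cite{BKKK} draws on three results: the description of the first passage process of a
spectrally negative L\'evy process as a subordinator, Kendall's identity for the law of that
process, and the recovery of a L\'evy measure as a small-time limit. The second is the deepest. It
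originates in Kendall's work on dams \cite{Kendall} and was established in general by Keilson
\cite{Keilson} and A.~A.~Borovkov \cite{Borovkov}. The simplest proofs that we know are those of
K.~Borovkov and Burq \cite{BB}, by martingales and a change of measure, and of Chaumont and
Ma{\l}ecki \cite{CM}, by cyclic shifts of paths and the ballot theorem of Tak\'acs \cite{Takacs}.
Corollary~1 of \cite{CM} also derives the transition density below, in several dimensions, under a
condition on the mean. To reach the whole theorem by either route, one still needs the first
passage process and a further argument for the L\'evy measure.

In this paper one computation with Laplace transforms replaces all three results. No stopping
time, martingale, change of measure, path transformation or contour integral appears. The
ingredients have a history. The potential density that we compute is known, and is usually deduced
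from fluctuation theory, see \cite[Theorem 2.7(iv)]{KKR}. Our geometric series is of the
Pollaczek--Khinchine type, in the form given by Bene\v{s} \cite{Benes}, and amounts to writing down
a Wiener--Hopf factorisation by hand. Dividing out a root in this way is also a known proof of the
Lagrange inversion formula, see \cite[Section 4]{Gessel}. Comparing Laplace transforms in time is a
standard way to reach Kendall's identity, as in \cite{BB}. Our contribution is to observe that the
series can be put first, and that every assertion of the theorem can then be read off from it, with
no assumption on the densities beyond their existence.

Section \ref{sec_main} contains the theorem and its complete proof. Section \ref{sec_examples}
illustrates the argument on two processes, and Section \ref{sec_applications} recovers Kendall's
identity for $s-X_s$ and a Laplace transform identity from \cite{BKKK}.

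\section{Kendall's identity and the main result}\label{sec_main}

Let ${\mathcal N}$ denote the set of subordinators that start at zero and have neither drift nor
killing. For $X\in{\mathcal N}$ we have $\e[{\rm e}^{-zX_s}]={\rm e}^{-s\Phi_X(z)}$, where
\begin{equation}\label{LK}
\Phi_X(z)=\int_{(0,\infty)}(1-{\rm e}^{-zr})\,\Pi_X(\d r),\qquad z\ge0,
\end{equation}
and $\Pi_X$ is the L\'evy measure. If $\xi_s=s-X_s$ and $\tau_x^+=\inf\{s>0:\xi_s>x\}$, then
Kendall's identity reads
\begin{equation}\label{Kendall}
\p(\tau_x^+\in\d s)\,\d x=\frac{x}{s}\,\p(\xi_s\in\d x)\,\d s,\qquad s,x>0.
\end{equation}
It explains the shape of the formulae below, but we shall not use it. Apart from basic integration
theory, we need only the following textbook facts about positive measures.
\begin{itemize}
\item[(A)] A finite function of the form \eqref{LK} is the Laplace exponent of a member of
${\mathcal N}$, see \cite[Theorem 1.2]{Bertoin}.
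\item[(B)] Two measures on $\r$ coincide if their Laplace transforms are finite and equal on an
open interval. After an exponential weighting, this is the uniqueness theorem for moment generating
functions, see \cite[Section 30]{Billingsley}.
\item[(C)] If the Laplace transforms of a sequence of measures on $[0,\infty)$ have a finite limit
at every $q>0$, then the limit is the Laplace transform of a measure on $[0,\infty)$, see
\cite[XIII.1, Theorem 2a]{Feller}.
\end{itemize}

Put $\psi(z)=z-\Phi_X(z)$. By dominated convergence $\Phi_X'(z)\to0$, and hence $\Phi_X(z)/z\to0$,
as $z\to\infty$. Thus $\psi$ is convex, with $\psi(0)=0$ and $\psi(\infty)=\infty$. For $q>0$ the
equation $\psi(z)=q$ therefore has exactly one root $\phi(q)>0$, with $\psi<q$ on $[0,\phi(q))$ and
$\psi'(\phi(q))>0$. Since $\phi(q)\ge q$, the inverse function theorem gives
\begin{equation}\label{phi_prime}
\Phi_X'(\phi(q))<1,\qquad \phi'(q)=\frac{1}{1-\Phi_X'(\phi(q))},\qquad
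\lim_{q\to\infty}\phi'(q)=1.
\end{equation}

In \cite{BKKK} the density $p_X(s,y)$ is the derivative of $y\mapsto\p(X_s\le y)$, when this
exists. To have a value at every point, we set
\begin{equation}\label{def_p}
p_X(s,y):=\liminf_{n\to\infty}\,n\,\p(y<X_s\le y+1/n),\qquad s>0,\ y\in\r.
\end{equation}
This Borel function equals the derivative wherever the latter exists, and it vanishes for $y<0$. If
the law of $X_s$ is absolutely continuous, then $p_X(s,\cdot)$ is a density of it, by Lebesgue's
differentiation theorem.

\begin{theorem}[{\cite[Theorem 1]{BKKK}}]\label{theorem_main}
Let $X\in{\mathcal N}$, let $\phi$ be as above, and put $\phi(0)=\phi(0+)$.
\begin{itemize}
\item[(i)] There is a subordinator $Y\in{\mathcal N}$ with Laplace exponent
$\Phi_Y(z)=\phi(z)-\phi(0)-z$.
\item[(ii)] Suppose that the law of $X_s$ is absolutely continuous for all $s>0$. Then, for every
$t>0$, the law of $Y_t$ has the density
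\begin{equation}\label{pY}
p_Y(t,y)=\frac{t}{t+y}\,{\rm e}^{\phi(0)t}\,p_X(t+y,y),\qquad y>0,
\end{equation}
and $Y$ has L\'evy measure
\begin{equation}\label{PiY}
\Pi_Y(\d y)=\frac1y\,p_X(y,y)\,\d y,\qquad y>0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the geometric series.} Fix $q>0$, write $b=\phi(q)$, and define the measures
\[
U(\d x)=\int_0^\infty{\rm e}^{-qs}\,\p(X_s-s\in\d x)\,\d s,\qquad
\nu(\d w)={\bf 1}_{\{w>0\}}\Big(\int_{(w,\infty)}{\rm e}^{-br}\,\Pi_X(\d r)\Big)\d w,
\]
and $V=\delta_0+\nu+\nu*\nu+\cdots$. We claim that $U$ has the right-continuous density
\[
u(x):={\rm e}^{bx}\,V((x,\infty)),\qquad x\in\r.
\]
Indeed, let $0<z<b$ and $a=b-z$. By Tonelli's theorem,
\[
\int{\rm e}^{aw}\,\nu(\d w)=\frac{\Phi_X(b)-\Phi_X(z)}{a}=1-\frac{q-\psi(z)}{a}<1.
\]
Summing the geometric series, we obtain
\[
\int_\r{\rm e}^{-zx}u(x)\,\d x=\frac1a\int{\rm e}^{aw}\,V(\d w)=\frac1{q-\psi(z)}
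=\int_0^\infty{\rm e}^{-qs+s\psi(z)}\,\d s=\int_\r{\rm e}^{-zx}\,U(\d x),
\]
and the claim follows from (B). The mass of $\nu$ is $\Phi_X'(b)$, so by \eqref{phi_prime} the mass
of $V$ is $\phi'(q)$. As $V$ lives on $[0,\infty)$ and $V(\{0\})=1$, we have
\begin{equation}\label{values}
u(0)=\phi'(q)-1,\qquad u(-t)=\phi'(q)\,{\rm e}^{-t\phi(q)},\quad t>0.
\end{equation}
Moreover, by right-continuity, for every $x\in\r$,
\begin{equation}\label{limit}
u(x)=\lim_{n\to\infty}n\,U((x,x+1/n])
=\lim_{n\to\infty}\int_0^\infty{\rm e}^{-qs}\,n\,\p(s+x<X_s\le s+x+1/n)\,\d s.
\end{equation}

\emph{Step 2: part (i).} Take $x=0$ in \eqref{limit}. By \eqref{values} and (C), there is a measure
$M$ on $[0,\infty)$ with $\phi'(q)-1=\int{\rm e}^{-qs}M(\d s)$ for all $q>0$. Letting $q\to\infty$
shows that $M(\{0\})=0$. Integrating over $q\in(0,z)$ gives
\[
\phi(z)-\phi(0)-z=\int_{(0,\infty)}(1-{\rm e}^{-zs})\,\frac{M(\d s)}{s}.
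\]
By (A), this proves (i), with $\Pi_Y(\d s)=M(\d s)/s$.

\emph{Step 3: passing to the limit in \eqref{limit}.} Under the hypothesis of (ii), we show that
\begin{equation}\label{key}
\tilde u(x):=\int_0^\infty{\rm e}^{-qs}\,p_X(s,s+x)\,\d s=u(x)\qquad\text{for every }x\in\r.
\end{equation}
Both sides are densities of $U$, so they agree almost everywhere. Fatou's lemma in \eqref{limit}
gives $\tilde u\le u$ everywhere. Independence of increments and Fatou's lemma in \eqref{def_p}
give $p_X(h+s,y)\ge\e[p_X(s,y-X_h)]$ for $h,s>0$. Keeping only the times larger than $h$ in
\eqref{key}, we find that
\[
{\rm e}^{qh}\,\tilde u(x)\ge\e[\tilde u(x+h-X_h)]=\e[u(x+h-X_h)]
\ge\p(X_h\le h)\inf_{[x,x+h]}u,
\]
where the equality holds because $X_h$ has a density. As $h\downarrow0$, the infimum tends to
$u(x)$, and $\p(X_h\le h)\to1$ because $\e[{\rm e}^{-X_h/h}]={\rm e}^{-h\Phi_X(1/h)}\to1$. Hence
$\tilde u(x)\ge u(x)$.

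\emph{Step 4: part (ii).} For $x=0$, formulae \eqref{values} and \eqref{key} together with (B) show
that $M(\d s)=p_X(s,s)\,\d s$. This is \eqref{PiY}. For $x=-t$, they read
\[
\int_0^\infty{\rm e}^{-q(t+y)}\,p_X(t+y,y)\,\d y=\phi'(q)\,{\rm e}^{-t\phi(q)},\qquad q>0.
\]
Integrate over $q\in(z,\infty)$, where $z>0$, and multiply by $t{\rm e}^{tz}$ to get
\begin{equation}\label{Laplace_identity}
\int_0^\infty{\rm e}^{-zy}\,\frac{t}{t+y}\,p_X(t+y,y)\,\d y={\rm e}^{t(z-\phi(z))}
={\rm e}^{-\phi(0)t}\,\e[{\rm e}^{-zY_t}].
\end{equation}
By (B), this is \eqref{pY}.
\end{proof}

\begin{remark}
Formulae \eqref{pY} and \eqref{PiY} evaluate $p_X$ along lines, which are null sets of the plane.
They cannot hold for arbitrary versions of the densities: changing each $p_X(s,\cdot)$ at the single
point $s$ changes the right-hand side of \eqref{PiY} at will. The only purpose of Step 3 is to show
that the version \eqref{def_p} is correct on every line. The same issue arises if one starts from
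\eqref{Kendall}, which without further argument gives \eqref{pY} only for almost every $t$.
\end{remark}

\section{Examples}\label{sec_examples}

Both families below appear in \cite[Section 3]{BKKK}.

\subsection{Poisson process}

Let $X$ be a Poisson process of rate $c>0$. Part (ii) does not apply, but Steps 1 and 2 do.
Directly from its definition, $U$ has the density
\[
\sum_{n\ge0,\ n>x}{\rm e}^{-q(n-x)}\,\p(X_{n-x}=n).
\]
The series converges locally uniformly and its terms are right-continuous in $x$, so it equals
$u(x)$ for every $x$. Using this in place of \eqref{key} in Step 4, we obtain
\[
\p(Y_t=n)=\frac{ct\,(c(t+n))^{n-1}}{n!}\,{\rm e}^{\phi(0)t-c(t+n)},\quad n\ge0,\qquad
\Pi_Y(\{n\})=\frac{(cn)^{n}}{n\cdot n!}\,{\rm e}^{-cn},\quad n\ge1.
\]

\subsection{Gamma process}

Let $\Phi_X(z)=c\ln(1+\theta z)$ with $c,\theta>0$, so that
$p_X(s,y)=y^{-1}(y/\theta)^{cs}{\rm e}^{-y/\theta}/\Gamma(cs)$ for $y>0$. Theorem
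\ref{theorem_main} gives the Kendall--Ressel density and its L\'evy measure,
\[
p_Y(t,y)=\frac{ct\,(y/\theta)^{c(t+y)}}{y\,\Gamma(1+c(t+y))}\,{\rm e}^{\phi(0)t-y/\theta},\qquad
\Pi_Y(\d y)=\frac{c\,(y/\theta)^{cy}}{y\,\Gamma(1+cy)}\,{\rm e}^{-y/\theta}\,\d y.
\]

\section{Applications}\label{sec_applications}

\noindent{\bf Example 1:} Kendall's identity \eqref{Kendall} follows from Step 1, for every
$X\in{\mathcal N}$. By \eqref{values},
\[
\int_0^\infty{\rm e}^{-qs}\,\p(\xi_s\in\d x)\,\d s=\phi'(q)\,{\rm e}^{-x\phi(q)}\,\d x,\qquad x>0.
\]
Integrating over $q\in(z,\infty)$ and multiplying by $x$, we see that the right-hand side of
\eqref{Kendall} has Laplace transform ${\rm e}^{-x\phi(z)}\,\d x$ in the variable $s$. So does the
left-hand side, because $\e[{\rm e}^{-z\tau_x^+}]={\rm e}^{-x\phi(z)}$ for $z>0$, see
\cite[Theorem 3.12]{Kyprianou}. It remains to apply (B).

\medskip
\noindent{\bf Example 2:} Section 4 of \cite{BKKK} lists several integrals of special functions,
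for which its authors note that they know no simple direct analytical proof. Those that come from
Theorem \ref{theorem_main} are instances of \eqref{Laplace_identity}, which we have obtained from
Laplace transforms alone. For instance, the Bessel subordinator has
$\Phi_X(z)=c\ln\big(1+\theta z+\sqrt{(1+\theta z)^2-1}\big)$ and
$p_X(s,y)=cs\,y^{-1}{\rm e}^{-y/\theta}I_{cs}(y/\theta)$, and \eqref{Laplace_identity} becomes
\[
\int_0^\infty{\rm e}^{-y(z+1/\theta)}\,I_{c(t+y)}\Big(\frac{y}{\theta}\Big)\frac{\d y}{y}
=\frac{1}{ct}\,{\rm e}^{t(z-\phi(z))},\qquad c,\theta,t,z>0.
\]

\end{document}
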